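\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amsfonts}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\allone}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Ent}{Ent}

\begin{document}

\title[Hadamard matrices and the Gilbert--Varshamov bound]
{Codes of Hadamard Matrices Attain the Gilbert--Varshamov Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 05B20; Secondary 94B05, 94B65}

\keywords{Hadamard matrix, self-dual code, minimum weight,
Gilbert--Varshamov bound}


\begin{abstract}
Many of the best self-dual codes of small length are generated by Hadamard
matrices, but for large lengths $n$ only lower bounds of order $\sqrt n$ seem
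to have been known for the minimum weights of such codes. We prove that there
are Hadamard matrices of arbitrarily large order whose binary codes are doubly
even, self-dual, and attain the asymptotic Gilbert--Varshamov bound
$0.1100\ldots$ on the relative minimum weight. We prove the same for ternary
self-dual codes, where the bound is $0.1594\ldots$. We also show that for every
odd $m\geq3$, Hadamard matrices generate asymptotically good self-dual codes
over $\Z/m\Z$.
\end{abstract}

\maketitle

\section{Introduction}

Let $H$ be a Hadamard matrix of order $n$, that is, an $n\times n$ matrix of
signs whose rows are pairwise orthogonal. For odd $m$, the code of $H$ over
$\Z/m\Z$ is the span of its rows modulo $m$. This code is self-dual when
$m\mid n$ and $(m,n/m)=1$. We call $H$ normalized if its first row is the
all-one vector $\allone$. In that case the binary code of $H$ is the span
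modulo $2$ of the rows of $\frac12(H+J)$, where $J$ is the all-one matrix. It
is doubly even and self-dual when $n\equiv8\pmod{16}$. Proofs of both facts
can be found in \cite[Lemmas 3 and 5]{MT}.

For small $n$, these codes include many of the best self-dual codes. Both
extended Golay codes arise in this way. Assmus and Key \cite{AK} noticed that
for $n=24$ the binary code of $H$ is extremal exactly when the ternary code of
$H^T$ is. Munemasa and Tamura \cite{MT} explained this, and showed that every
extremal ternary self-dual code of length $48$ is the code of a Hadamard
matrix. The same holds for length $24$ \cite{LPS}, and for the known extremal
ternary codes of lengths $36$ and $60$ \cite{AHM,To}.

Much less is known for large $n$. Let $h_p$ be the $p$-ary entropy function,
and define $\delta_p$ by $h_p(\delta_p)=\frac12$, so that
\[
\delta_2=0.1100\ldots,\qquad \delta_3=0.1594\ldots.
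\]
There are doubly even binary self-dual codes, and ternary self-dual codes, of
minimum weight at least $(\delta_p-o(1))n$ \cite{MST,PP}. This is the
Gilbert--Varshamov bound. It is proved by averaging over all self-dual codes,
and so it gives no information on those which come from Hadamard matrices. The
standard families of the latter are the extended quadratic residue codes and
the Pless symmetry codes, which come from the Paley matrices. The best
asymptotic estimate we know of for a self-dual code of a Hadamard matrix is the
square root bound for quadratic residue codes \cite[Chap.~16]{MS}; see
\cite{GL} for its current status. It is thus natural to ask whether the
quality of the codes of Hadamard matrices is an accident of small orders.

The purpose of this paper is to show that it is not. In Section~2 we prove
that for every odd $m\geq3$ there are Hadamard matrices whose codes over
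$\Z/m\Z$ are self-dual and have minimum weight linear in $n$. For $m=3$ we
obtain minimum weight at least $(\delta_3-o(1))n$ in the orders
$n=12\cdot2^r$ (Theorem~\ref{thm:odd}). These matrices are built by repeated
doubling. In the binary case the condition $n\equiv8\pmod{16}$ rules this out,
and a different method is needed. In Section~3 we determine the asymptotic
$2$-ranks of random submatrices of the incidence matrices of the Paley design
and of the affine plane, and we deduce bounds on weight distributions. In
Section~4 we apply these to a randomized form of a construction of Scarpis
\cite{Sc,Dj}. We obtain doubly even self-dual codes of minimum weight at least
$(\delta_2-o(1))n$ from Hadamard matrices of order $n=2q(q+1)$, where
$q\equiv3\pmod8$ is prime (Theorem~\ref{thm:bin}). Both proofs are
probabilistic, and they do not decide whether the quadratic residue codes
themselves are asymptotically good.

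In outline, we follow the analysis of concatenated codes by Thommesen
\cite{Th} and of codes with random interleavers \cite{DJM,BR}. The difficulty
here is that all random choices have to preserve the Hadamard property.
Section~3 adapts the use of symmetry and sharp thresholds by Kudekar et al.\
\cite{KKM}, and combines it, as in \cite{HSS}, with an inequality of
Samorodnitsky \cite{Sa}.

\section{Codes of Hadamard matrices modulo an odd integer}

We write $\wt$ for the Hamming weight, and $t^+$ for $\max\{t,0\}$. For a
prime $p$ we put
\[
h_p(v)=v\log_p(p-1)-v\log_pv-(1-v)\log_p(1-v)\qquad(0\leq v\leq1-1/p),
\]
and $h_p(v)=1$ for $v\geq1-1/p$. Thus $h_p$ is concave and nondecreasing on
$[0,\infty)$, and $t\,h_p(v/t)$ is nondecreasing in $t>0$. At most
$p^{Nh_p(v)}$ vectors of $\F_p^N$ have weight at most $vN$.

In this section $p$ is a fixed odd prime, $h=h_p$, and $\Ent$ denotes Shannon
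entropy to the base $p$. The letter $N$ denotes a power of $2$, and $o(1)$
refers to $N\to\infty$.

We define a random Hadamard matrix $B_N$ of order $N$. Let $B_1$ be a random
sign, and let
\[
B_{2N}=\Pi\begin{bmatrix}B'&B''\\B'&-B''\end{bmatrix},
\]
where $\Pi$ is a uniformly random signed permutation matrix, $B'$ and $B''$
are copies of $B_N$, and the three are independent. If $x\in\F_p^{2N}$ and
$x\Pi=(x',x'')$, then
\[
xB_{2N}=\bigl((x'+x'')B',\,(x'-x'')B''\bigr).
\]
We call $x'+x''$ and $x'-x''$ the children of $x$. Iterating, a vector
$x\in\F_p^N$ has $2^r$ descendants in generation $r$, and $xB_N$ is the
concatenation of their images under independent copies of $B_{N/2^r}$.

For $x\in\F_p^N$, let $\eta(x)$ be the entropy of $\pm x_i$, where the sign
and the index $i$ are uniformly random. By Stirling's formula, the orbit of
$x$ under signed permutations has $p^{N(\eta(x)-o(1))}$ elements. The first
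lemma rests on the growth of entropy under addition, as does polarization
\cite{Ar}.

\begin{lem}\label{lem:dense}
Uniformly in $x\in\F_p^N$ and $v\geq0$, we have
\[
\Pr[\wt(xB_N)\leq vN]\leq p^{-N((1-h(v))\eta(x)-o(1))}.
\]
\end{lem}
\begin{proof}
Fix a small $\eps>0$. Let $(X',X'')$ be a random element of $\F_p^2$, and let
$\eta$ be the entropy of the average of the distributions of $X'$ and $X''$.
Put
\[
\rho=\eta-\tfrac12\Ent(X',X'')\geq0,\qquad Z_1=X'+X'',\qquad Z_2=X'-X''.
\]
We claim that there is $\xi=\xi(\eps)>0$ such that
\begin{equation}\label{eq:gain}
\rho+\tfrac12\bigl(\gamma_1\Ent(Z_1)+\gamma_2\Ent(Z_2)\bigr)
\geq\tfrac12(\gamma_1+\gamma_2)\eta+\xi
\end{equation}
whenever $\eta\in[\eps,1-\eps]$, $\gamma_1,\gamma_2\in[0,1-\eps]$ and
$\gamma_1+\gamma_2\geq2\eps$. By compactness, it suffices to prove strict
inequality with $\xi=0$. The pair $(X',X'')$ is determined by $(Z_1,Z_2)$, and
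also by either $Z_i$ together with either of $X',X''$. One of $X',X''$ has
entropy at most $\eta$. Hence
\[
\Ent(Z_1)+\Ent(Z_2)\geq2\eta-2\rho,\qquad\Ent(Z_i)\geq\eta-2\rho.
\]
If, say, $\gamma_1\geq\gamma_2$, it follows that
$\gamma_1\Ent(Z_1)+\gamma_2\Ent(Z_2)\geq(\gamma_1+\gamma_2)\eta-2\gamma_1\rho$.
This settles the case $\rho>0$. If $\rho=0$, then $X'$ and $X''$ are
independent with a common distribution, which is neither a point mass nor
invariant under a nonzero translation. Then $\Ent(Z_i)>\eta$ by the strict
concavity of entropy. This proves the claim.

Put $\gamma(v)=(1-\eps)(1-h(v))$. Call $\kappa$ admissible if
\begin{equation}\label{eq:adm}
\Pr[\wt(xB_N)\leq vN]\leq p^{-N(\gamma(v)\eta(x)-\kappa-o(1))}
\end{equation}
uniformly in $x$ and $v$. Clearly $1$ is admissible. We show that if $\kappa$
is admissible, then so is $\max\{\eps,\kappa-\xi\}$. After finitely many steps
$\eps$ is then admissible, and the lemma follows since $\eps$ is arbitrary.

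If $\gamma(v)\leq\eps$ or $\eta(x)\leq\eps$, then (\ref{eq:adm}) is trivial
with $\kappa=\eps$. It also holds with $\kappa=\eps$ if $\eta(x)\geq1-\eps$.
Indeed, $x\Pi$ is uniform on the orbit of $x$ and the remaining factor of
$B_N$ is invertible modulo $p$, so the probability is at most
$p^{-N(\eta(x)-h(v)-o(1))}$.

In the remaining case, let $x\in\F_p^{2N}$. To a value $(x',x'')$ of $x\Pi$
associate the distribution of $(X',X'')=\pm(x'_j,x''_j)$, with the sign and
$j$ uniformly random. Then $\eta=\eta(x)$, and the children $z_1,z_2$ of $x$
satisfy $\eta(z_i)=\Ent(Z_i)$. At most $p^{N(\Ent(X',X'')+o(1))}$ pairs
$(x',x'')$ have a given distribution, so this distribution occurs with
probability at most $p^{-2N(\rho-o(1))}$. Suppose that the halves of $xB_{2N}$
have weights $v_1N$ and $v_2N$, with $v_1+v_2\leq2v$. Then
$\gamma(v_1)+\gamma(v_2)\geq2\gamma(v)$. Apply (\ref{eq:adm}) to $B'$ and
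$B''$, and (\ref{eq:gain}) with $\gamma_i=\gamma(v_i)$. We find that the given
distribution and the given $v_1,v_2$ occur together with probability at most
$p^{-2N(\gamma(v)\eta(x)-\kappa+\xi-o(1))}$. There are only $N^{O(1)}$ choices
of these data, and the proof is complete.
\end{proof}

For vectors of weight $o(N)$ we need a different estimate.

\begin{lem}\label{lem:sparse}
For every $\eps>0$ there is $\omega_0>0$ such that, if $x\in\F_p^N$ has weight
$w$ with $1\leq w\leq\omega_0N$, then
\[
\Pr[\wt(xB_N)\leq vN]\leq(w/N)^{(1-2v-\eps)w}\qquad\text{for all }v\geq0.
\]
\end{lem}
\begin{proof}
We prove this with $5\eps$ in place of $\eps$. First we show that
\[
\zeta_N=\max_{x\neq0}\Pr[\wt(xB_N)<(\tfrac12-\eps)N]
\]
tends to $0$. Each coordinate of $xB_N$ is a sum of the $x_i$ with independent
random signs, so $\E\wt(xB_N)\geq N/2$ for $x\neq0$. A child of a vector of
weight $w\geq1$ can vanish only if $\Pi$ pairs off its support, with suitable
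signs. This has probability at most $\min\{w/(N-1),2^{1-w/2}\}$, which is
$o(1)$ uniformly in $w$. So for fixed $r$, all descendants in generation $r$
are nonzero with probability $1-o(1)$. Given these descendants, the relative
weights of their images are independent and have means at least $\frac12$.
Chebyshev's inequality gives $\limsup\zeta_N\leq\eps^{-2}2^{-r}$, and hence
$\zeta_N\to0$.

Next, fix the signed permutations used to form generation $r$, and a set $T$
of $\sigma2^r$ of the $2^r$ positions in that generation. Let $V$ be the space
of vectors whose descendants outside $T$ vanish. As for transitive codes
(cf.\ \cite{RS}), every random vector $X$ with values in $V$ satisfies
\begin{equation}\label{eq:shearer}
\Ent(X)\leq\sigma\sum_i\Ent(X_i).
\end{equation}
For $r=0$ this is clear. For $r>0$, let $Z_1,Z_2$ be the children of $X$,
numbered so that the proportions $\sigma_1,\sigma_2$ of their descendants
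lying in $T$ satisfy $\sigma_1\geq\sigma_2$. By induction, applied to $Z_2$
and to $Z_1$ conditioned on $Z_2$,
\begin{align*}
\Ent(X)&\leq\sum_j\bigl(\sigma_2\Ent(Z_{2j})
+\sigma_1\Ent(Z_{1j}\mid Z_{2j})\bigr)\\
&=\sum_j\bigl(\sigma_2\Ent(X'_j,X''_j)
+(\sigma_1-\sigma_2)\Ent(Z_{1j}\mid Z_{2j})\bigr).
\end{align*}
Since $\Ent(Z_{1j}\mid Z_{2j})\leq\min\{\Ent(X'_j),\Ent(X''_j)\}$ and
$\sigma_1+\sigma_2=2\sigma$, we obtain (\ref{eq:shearer}). Taking $X$ uniform
on the vectors of weight $w$ in $V$, we see that there are at most
$p^{\sigma Nh(w/N)}\leq(epN/w)^{\sigma w}$ of them. Now $x\Pi$ is uniform on
at least $(N/w)^w$ vectors, and is independent of the later permutations. So,
with $L=w\ln(N/w)$, the descendants of $x$ outside $T$ all vanish with
probability at most $(ep)^we^{-(1-\sigma)L}$.

Choose $r$ with $\eps L/2<2^r\leq\eps L$. If $\omega_0$ is small enough, then
$r\geq0$, $2(ep)^w\leq e^{\eps L}$, and $N/2^r$ is so large that
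$\zeta=\zeta_{N/2^r}\leq e^{-2/\eps^2}$. Put $\sigma=2v+3\eps$. We may assume
$\sigma\leq1$, and then $(\sigma-\eps)(\frac12-\eps)>v$. So if
$\wt(xB_N)\leq vN$, either at most $\sigma2^r$ descendants are nonzero, or at
least $\eps2^r$ nonzero descendants have images of relative weight less than
$\frac12-\eps$. The probability of this is at most
\[
2^{2^r}\bigl((ep)^we^{-(1-\sigma)L}+\zeta^{\eps2^r}\bigr)
\leq e^{-(1-2v-5\eps)L}.\qedhere
\]
\end{proof}

For a linear code $D$ and a set $T$ of coordinates, let $D_T$ be the subcode
of words with support in $T$.

\begin{lem}\label{lem:outer}
Let $D\subset\F_p^a$ be a linear code of minimum weight $d$, and let
$\delta>0$ satisfy
\begin{equation}\label{eq:cond}
2a\delta<d-1,\qquad
|T|\bigl(1-h(a\delta/|T|)\bigr)>\dim D_T\quad\text{whenever }D_T\neq0.
\end{equation}
Let $B^{(1)},\dots,B^{(a)}$ be independent copies of $B_N$. Then, with
probability $1-o(1)$, we have $\sum_k\wt(c_kB^{(k)})>\delta aN$ for every
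nonzero $N\times a$ matrix $c=[c_1^T\cdots c_a^T]$ whose rows lie in $D$.
\end{lem}
\begin{proof}
Choose $\delta'>\delta$ and $\rho>0$ such that $d-2a\delta'\geq1+2\rho$ and
$|T|(1-h(a\delta'/|T|))\geq(1+\rho)\dim D_T$ for all nonempty $T$. Round the
relative weights of the $a$ blocks up to multiples of $\delta'-\delta$. It
then suffices to fix $v_1,\dots,v_a\geq0$ with $\sum v_k\leq a\delta'$, and to
show that the expected number of $c\neq0$ with $\wt(c_kB^{(k)})\leq v_kN$ for
all $k$ is $o(1)$.

Take $\omega_0$ from Lemma~\ref{lem:sparse} with $\eps=\rho/a$, and so small
that $e|D|\omega_0^\rho\leq\frac12$. Suppose that $c$ has $j\leq\omega_0N$
nonzero rows. The weights $w_k=\wt(c_k)$ satisfy $w_k\leq j$ and
$\sum w_k\geq dj$, so
\[
\sum_k(1-2v_k-\eps)^+w_k\geq(d-2a\delta'-\rho)j\geq(1+\rho)j.
\]
Hence these matrices contribute at most
\[
\sum_{1\leq j\leq\omega_0N}\binom Nj|D|^j(j/N)^{(1+\rho)j}
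\leq\sum_{1\leq j\leq\omega_0N}\bigl(e|D|(j/N)^\rho\bigr)^j=o(1).
\]

Suppose now that $c$ has more than $\omega_0N$ nonzero rows. Let $X$ be a
random row of $c$ multiplied by a random sign. Then $\eta(c_k)=\Ent(X_k)$, and
$\Ent(X)$ is bounded below by a positive constant. Number the coordinates so
that $\eta_k=\Ent(X_k)$ is nondecreasing, and put $\eta_0=0$ and
$T_k=\{k,\dots,a\}$. If $D_{T_k}=D_{T_{k+1}}$, then $X_k$ is determined by
$X_1,\dots,X_{k-1}$. By the concavity of $h$, we have
$(1+\rho)\dim D_T\leq\sum_{k\in T}(1-h(v_k))$ for all $T$. Therefore
\begin{align*}
\Ent(X)&\leq\sum_k(\dim D_{T_k}-\dim D_{T_{k+1}})\eta_k
=\sum_k(\eta_k-\eta_{k-1})\dim D_{T_k}\\
&\leq\frac1{1+\rho}\sum_k(1-h(v_k))\eta_k.
\end{align*}
By Lemma~\ref{lem:dense}, $c$ is counted with probability at most
$p^{-N((1+\rho)\Ent(X)-o(1))}$. Each of the $N^{O(1)}$ possible distributions
of $X$ comes from at most $p^{N(\Ent(X)+o(1))}$ matrices $c$, so the
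contribution is again $o(1)$.
\end{proof}

\begin{thm}\label{thm:odd}
Let $m\geq3$ be odd. There are an integer $a$ and a number $\delta>0$ such
that, for all large $r$, some Hadamard matrix of order $n=2^ra$ generates a
self-dual code over $\Z/m\Z$ of minimum Hamming weight greater than
$\delta n$. For $m=3$, one can take $a=12$ and any $\delta<\delta_3$.
\end{thm}
\begin{proof}
Take a prime $q\equiv4m-1\pmod{4m^2}$, and let $A$ be the Paley matrix of
order $a=q+1$. Then $m\mid a$ and $(m,a/m)=1$. Let $N=2^r$. The block matrix
\[
H=\bigl(A_{ik}B^{(k)}\bigr)_{1\leq i,k\leq a},
\]
a simple case of weaving \cite{Cr}, is a Hadamard matrix of order $aN$, and
its code over $\Z/m\Z$ is self-dual. The codewords are the vectors
$(c_1B^{(1)},\dots,c_aB^{(a)})$, where the rows of $c$ lie in the code $C$ of
$A$.

Every nonzero codeword has a multiple whose additive order is a prime
$p\mid m$. For such a codeword $pc=0$, since the $B^{(k)}$ are invertible
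modulo $m$. So it suffices to apply Lemma~\ref{lem:outer}, for each $p\mid m$,
to
\[
D=\{u\in\F_p^a\mid(m/p)u\in C\}.
\]
No vector of weight one is orthogonal to a row of $A$. Hence $d\geq2$, and
$\dim D_T<|T|$ for nonempty $T$. Thus (\ref{eq:cond}) holds for small
$\delta>0$.

For $m=3$ take $q=11$, so that $D$ is the self-dual $[12,6,6]$ Golay code. Let
$\delta<\delta_3<\frac16$. Then $24\delta<5$. If $|T|\geq7$, then
$\dim D_T=|T|-6$, while $|T|h(12\delta/|T|)\leq12h(\delta)<6$. If $|T|=6$,
then $\dim D_T\leq1$, while $6(1-h(2\delta))\geq6(1-h(\frac13))=\log_34>1$.
Thus (\ref{eq:cond}) holds.
\end{proof}

\section{Ranks of random submatrices}

From now on $h=h_2$, $q$ is a prime with $q\equiv3\pmod8$, and $o(1)$ refers
to $q\to\infty$. For a binary vector $y$ we put
\[
\|y\|=\min\{\wt(y),\wt(y+\allone)\}.
\]

We begin with two general tools. The first is a form of Samorodnitsky's
inequality \cite{Sa}. We write $\E_\lambda$ for the expectation over a random
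set $T$ which contains each $i$ independently with probability $\lambda_i$,
and we use the convention $0^0=1$.

\begin{lem}\label{lem:sam}
Let $F$ be a function on the subsets of a finite set such that
$0\leq F(T\cup\{i\})-F(T)\leq1$ for all $T$ and $i$. Let
$\lambda_i\in[0,1]$ and $\theta_i=2^{\lambda_i}-1$. Then
$\log_2\E_\theta2^{F(T)}\leq\E_\lambda F(T)$. In particular, for a binary
linear code $C$ and any vector $z$,
\[
\sum_{c\in C+z}\prod_i\theta_i^{c_i}\leq2^{\E_\lambda\dim C_T}.
\]
\end{lem}
\begin{proof}
The function $Z=\E_\theta2^{F(T)}$ is affine in $\theta_i$, and its values
$Z_0,Z_1$ at $\theta_i=0,1$ satisfy $1\leq Z_1/Z_0\leq2$. By concavity,
$1+\theta_i(t-1)\leq t^{\lambda_i}$ for $1\leq t\leq2$. Hence
$Z\leq Z_0^{1-\lambda_i}Z_1^{\lambda_i}$, and we apply this to each coordinate
in turn. The sum in the second statement is the $\E_\theta$-expectation of the
number of words of $C+z$ with support in $T$, and this number is at most
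$|C_T|$.
\end{proof}

Consider an increasing event determined by finitely many independent bits,
the $i$-th of which equals $1$ with probability $p_i\in(0,1)$. Let $P$ be its
probability. The influence $I_i=\partial P/\partial p_i$ is the probability
that changing the $i$-th bit changes the outcome. Put
$\tilde h(t)=h(\min\{t,1-t\})$. By \emph{the flow} we mean the simultaneous
motion $dp_i/d\tau=\tilde h(p_i)$. It has speed at most $1$. It stays inside
$(0,1)$ for all real $\tau$, since $1/\tilde h$ is integrable at neither end.

\begin{lem}\label{lem:kkl}
The following statements hold.
\begin{itemize}
\item[{\rm(i)}] $\sum_ip_i(1-p_i)I_i^2\leq1$.
\item[{\rm(ii)}] There is an absolute constant $c_0>0$ such that, if all
influences remain at most $q^{-1/3}$ while the flow runs for time $\tau$, then
$P/(1-P)$ is multiplied by at least $q^{c_0\tau}$.
\end{itemize}
\end{lem}
\begin{proof}
The covariance of the event with the $i$-th bit is $p_i(1-p_i)I_i$, so (i) is
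Bessel's inequality. For (ii), it suffices to prove
\begin{equation}\label{eq:kkl}
\sum_i\tilde h(p_i)I_i\geq cP(1-P)\ln\frac1{\max_iI_i}
\end{equation}
with an absolute constant $c>0$, since the left side is $dP/d\tau$. When all
$p_i=\frac12$, this is the theorem of Kahn, Kalai and Linial \cite{KKL} in the
form given by Talagrand \cite{Ta}. We reduce to that case as in \cite{FK}. By
continuity we may take the $p_i$ dyadic. Generate the $i$-th bit by comparing
$p_i$ with a number having finitely many fair binary digits. The $r$-th digit
changes the bit with probability at most $2\min\{p_i,1-p_i,2^{-r}\}$. So each
digit has influence at most $I_i$ on the event, and their influences add up to
$O(\tilde h(p_i))I_i$. This gives (\ref{eq:kkl}).
\end{proof}

We apply these tools to two matrices over $\F_2$. Let $G_1$ be the matrix
indexed by $\F_q$ whose $(j,k)$ entry is $1$ exactly when $k-j$ is a nonzero
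square. Let $G_2$ be the incidence matrix of the affine plane $\F_q^2$, with
rows indexed by lines and columns by points. Since $q\equiv3\pmod8$,
\[
G_1G_1^T=I,\qquad G_1+I=G_1^T+J,\qquad\allone G_1=\allone,\qquad
G_2^TG_2=I+J.
\]
Hence the columns of each of $G_1$, $G_1+I$ and $G_2$ satisfy at most one
nontrivial linear relation.

Let $G$ be $G_1$ or $G_2$. It has $\nu$ rows, where $\nu=q$ or $q^2+q$, and
$(1-o(1))\nu\leq\nu$ columns. We divide the rows into classes of size $q$: one
class for $G_1$, and the $q+1$ parallel classes for $G_2$. Classes are indexed
by $a$, and a bar denotes the average over $a$. Let $\Delta(\lambda,\lambda')$
be the expectation of $\dim C_T$ for the code
$C=\{(x,xG)\mid x\in\F_2^\nu\}$, when $T$ contains each row of class $a$ with
probability $\lambda_a$ and each column with probability $\lambda'$,
independently.

\begin{lem}\label{lem:rank}
The following statements hold.
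\begin{itemize}
\item[{\rm(i)}] For $G=G_1$ and $G=G_2$, uniformly in all the probabilities,
\[
\Delta(\lambda,\lambda')\leq
\nu\bigl((\overline{\lambda_a}+\lambda'-1)^++o(1)\bigr).
\]
\item[{\rm(ii)}] For $G=G_1$ and every $\lambda'<1$, there is $\lambda>0$ such
that $\Delta(\lambda,\lambda')\leq1$ for all large $q$.
\end{itemize}
\end{lem}
\begin{proof}
Let $e_j$ be the unit vectors of $\F_2^\nu$, and $g_k$ the columns of $G$.
Call such a vector chosen if its index is not in $T$. This happens with
probability $\mu_a=1-\lambda_a$ or $\mu'=1-\lambda'$, respectively. If $V$ is
the span of the chosen vectors, then $\Delta=\nu-\E\dim V$.

Let $V_k$ be the span of the chosen vectors other than $g_k$ and, if $G=G_1$,
other than $e_k$. We consider the increasing events
\begin{equation}\label{eq:events}
g_k\in V_k,\qquad\text{and for $G=G_1$ also}\quad g_k+e_k\in V_k,\quad
e_k\in V_k.
\end{equation}
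Translations preserve the classes, so the probabilities of these events do not
depend on $k$. We claim that all their influences are $O(q^{-1/2})$ as long as
$\mu_a$ and $\mu'$ stay in a fixed compact subset of $(0,1)$.

For $G_1$, the events are invariant under the maps $j\mapsto k+\alpha(j-k)$,
where $\alpha$ is a nonzero square. So each relevant bit shares its influence
with an orbit of $(q-1)/2$ bits, and Lemma~\ref{lem:kkl}(i) applies. For
$G_2$, the dilations about the point $k$ deal in the same way with the other
points. Let $j$ be a line, and let $W$ be the span of the chosen vectors other
than $g_k$ and $e_j$. The influence of $e_j$ is
\[
\Pr[g_k\in\langle W,e_j\rangle\setminus W]
=\Pr[e_j\in\langle W,g_k\rangle\setminus W].
\]
This is the influence of $g_k$ on the event that $e_j$ is spanned by the other
chosen vectors. That event is invariant under the translations parallel to
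$j$, which move $k$ through $q$ points. The claim follows.

(i) We must show that
$\E\dim V\geq\nu(\min\{1,\overline{\mu_a}+\mu'\}-o(1))$. The left side is
nondecreasing in the probabilities, and changes by at most $2\eps\nu$ if each
of them changes by at most $\eps$. So we may fix $\eps>0$, assume that all
$\mu_a$ and $\mu'$ lie in $[\eps,1-3\eps]$ and that
$\overline{\mu_a}+\mu'\leq1-3\eps$, and allow an error $O(\eps\nu)$.

The $e_j$ are independent. So the number of chosen vectors exceeds $\dim V$ by
at most the number of chosen $g_k$ which are spanned by the other chosen
vectors. For such $k$, one of the first two events in (\ref{eq:events})
occurs. It therefore suffices to show that these have probability less than
$\eps$ for large $q$. Suppose that one of them does not, and run the flow for
time $\eps$. By Lemma~\ref{lem:kkl}(ii), its probability becomes $1-o(1)$.
Then $V$ contains on average $(1-o(1))\nu$ columns of $G$ or of $G_1+I$, and
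so $\E\dim V\geq(1-o(1))\nu$. But the expected number of chosen vectors is
still at most $(1-\eps)\nu$, a contradiction.

(ii) We may assume $0<\mu'<1$. Let $\mu_0>0$ be the number which the flow
carries to $\mu'$ in time $1/c_0$, and put
$f(\lambda)=\Delta(\lambda,1-\mu_0)$. Then $f'(\lambda)$ is the expected
number of $k$ such that $e_k$ is not spanned by the other chosen vectors.
Hence $f'$ is nondecreasing, and
$f'(\lambda)\geq q(1-\mu_0)\Pr[e_k\notin V_k]$. By (i) we have
$f(\mu_0)=o(q)$, and so $f'(\mu_0/2)=o(q)$. Thus, when unit vectors are chosen
with probability $1-\mu_0/2$ and columns with probability $\mu_0$, we have
$\Pr[e_k\in V_k]\geq\frac12$ for large $q$. Now run the flow for time $1/c_0$.
The two probabilities become $1-\lambda$ and $\mu'$, where $\lambda>0$ does
not depend on $q$, and $\Pr[e_k\notin V_k]$ becomes at most $1/q$. So
$\Delta\leq\sum_k\Pr[e_k\notin V]\leq1$.
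\end{proof}

\begin{lem}\label{lem:count}
Let $G$ be $G_1$ or $G_2$, and let $u_a,v\in[0,\frac12]$. The number of
$x\in\F_2^\nu$ which have weight $u_aq$ on each class $a$ and satisfy
$\|xG\|\leq v\nu$ is at most $2^{\nu(\Phi+o(1))}$, uniformly, where
\[
\Phi=\sup_{0<t\leq1}t\bigl(\overline{h(u_a/t)}+h(v/t)-1\bigr).
\]
\end{lem}
\begin{proof}
Given $t$ and $u$, put $\alpha=\min\{u/t,\frac12\}$,
$\theta=\alpha/(1-\alpha)$ and $\lambda=\log_2(1+\theta)$. Then
$\theta^{-u}=2^{t(h(u/t)-\lambda)}$. Use these parameters with $u=u_a$ on
class $a$ and with $u=v$ on the columns, and put
$\Sigma(t)=\overline{\lambda_a}+\lambda'$. Apply Lemma~\ref{lem:sam} with
$z=0$ and $z=(0,\allone)$, and then Lemma~\ref{lem:rank}(i). We obtain the
required bound with
\[
t\bigl(\overline{h(u_a/t)}+h(v/t)-\Sigma(t)\bigr)+(\Sigma(t)-1)^+
\]
in place of $\Phi$. If $\Sigma(1)\geq1$, take $t=1$. Otherwise take $t$ with
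$\Sigma(t)=1$, if there is one. If there is none, then $\Sigma<1$ throughout
by continuity, and we let $t\to0$, noting that $\Phi\geq0$.
\end{proof}

\section{Binary codes of Hadamard matrices}

Let $Q$ be the $\pm1$ matrix which has $1$ where $G_1$ has $1$. Its row sums
are $-1$, and $QQ^T=(q+1)I-J$. Append an all-one row to $Q$ to get a matrix
$K$, and index the rows of $K$ by the parallel classes of $\F_q^2$. Again
$KK^T=(q+1)I-J$. For each class $a$, independently, label its lines by $\F_q$
uniformly at random. For a point $z$, let $\pi_a(z)$ be the label of the line
of class $a$ through $z$. Define a matrix $M$ of order $b=q(q+1)$ by
\[
M_{(a,j),z}=Q_{j,\pi_a(z)}\quad(z\in\F_q^2),\qquad
M_{(a,j),k}=K_{a,k}\quad(k\in\F_q).
\]
Distinct rows with the same $a$ have inner product $-q+q=0$, and rows with
different $a$ have inner product $(-1)^2-1=0$. So $M$ is a Hadamard matrix.
Apart from the random labels, this is the construction of Scarpis.

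For $x=(x_a)\in\F_2^b$ with $x_a\in\F_2^q$, let $y(x)$ be the restriction of
$x\cdot\frac12(M+J)\bmod2$ to the points. Then
\[
y(x)=\phi G_2,\qquad\phi=(\phi_a),
\]
where $\phi_a$ is the vector $x_aG_1$, transferred to the lines of class $a$
by their labels. For fixed $x$ the $\phi_a$ are independent, and each is
uniform among the vectors of its weight. Adding $\allone$ to $x_a$ or to
$\phi_a$ changes neither $\|\phi_a\|$ nor $\|y\|$. Let $E(w,v)$ be the
expected number of $x$ of weight $w$ with $\|y(x)\|\leq vb$.

The next inequality allows us to combine the bounds for $G_1$ and $G_2$.

\begin{lem}\label{lem:ineq}
For $\omega,u\in[0,\frac12]$ and $s,t\in(0,1]$, we have
\[
s\bigl(h(\omega/s)+h(u/s)-1\bigr)+t\,h(u/t)-h(u)\leq t\,h(\omega).
\]
\end{lem}
\begin{proof}
For $0\leq\alpha\leq\frac12$ and $0<s\leq1$, we have
\begin{align}
h(s\alpha)&\geq s\,h(\alpha)-s\alpha\log_2s,\label{eq:e1}\\
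h(\alpha)+\alpha\log_2s&\leq\log_2(1+s)\leq s+\tfrac12s(1-s).\label{eq:e2}
\end{align}
Indeed, (\ref{eq:e1}) holds because $(s-u)\log\frac s{s-u}$ increases with $s$
for fixed $u$. The first half of (\ref{eq:e2}) is Jensen's inequality. In the
second half, the difference of the two sides vanishes at $0$ and $1$, has
positive slope at $0$, and is first convex and then concave.

Put $\iota=s\,h(u/s)+t\,h(u/t)-h(u)$ and $\rho=st\min\{1-s,1-t\}$. We claim
that $\iota\leq st+\rho/2$. Since $h$ is concave, $\iota$ is nonincreasing in
$u$ for $u\geq\frac12\min\{s,t\}$. So we may assume
$u\leq\frac12\min\{s,t\}$. Then, by (\ref{eq:e1}) and (\ref{eq:e2}),
\[
\iota\leq t\,h(u/t)+u\log_2s\leq st+\tfrac12st(1-s).
\]
The claim follows by the symmetry between $s$ and $t$.

Now let $\alpha=\min\{\omega/s,\frac12\}$. By (\ref{eq:e1}),
$h(\omega)\geq h(s\alpha)\geq s\,h(\alpha)+s(1-s)\alpha\log_2e$. So the right
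side in the lemma exceeds the left side by at least
\[
s(1-t)(1-h(\alpha))+st(1-s)\alpha\log_2e-\tfrac12\rho
\geq\rho\bigl(\tfrac12-h(\alpha)+\alpha\log_2e\bigr).
\]
This is nonnegative by (\ref{eq:e2}) with $s=1/e$, since
$\log_2(1+1/e)<\frac12$.
\end{proof}

\begin{lem}\label{lem:prod}
Uniformly in $w\leq b/2$ and $v\leq\frac12$, we have
\[
E(w,v)\leq2^{b(h(w/b)h(v)+o(1))}.
\]
\end{lem}
\begin{proof}
Fix the numbers $\omega_a=\|x_a\|/q$ and $u_a=\|x_aG_1\|/q$. There are
$2^{o(b)}$ possibilities, and $\overline{h(\omega_a)}\leq h(w/b)$. By
Lemma~\ref{lem:count} for $G_1$, the number of corresponding $x$ is at most
$2^{b(\overline{\Phi_a}+o(1))}$, where
\[
\Phi_a=\sup_{0<s\leq1}s\bigl(h(\omega_a/s)+h(u_a/s)-1\bigr).
\]
For each such $x$, after complementing some of the $\phi_a$, the vector $\phi$
is uniform on a set of size
$\prod_a\binom q{u_aq}=2^{b(\overline{h(u_a)}-o(1))}$. By
Lemma~\ref{lem:count} for $G_2$, these $x$ contribute at most
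$2^{b(\Psi+o(1))}$ to $E(w,v)$, where
\begin{align*}
\Psi&=\sup_{0<t\leq1}
\Bigl(\overline{\Phi_a+t\,h(u_a/t)-h(u_a)}+t\,h(v/t)-t\Bigr)\\
&\leq\sup_{0<t\leq1}t\bigl(h(w/b)+h(v/t)-1\bigr)
&&\text{(by Lemma~\ref{lem:ineq})}\\
&\leq\sup_{0<t\leq1}h(w/b)\,t\,h(v/t)=h(w/b)h(v).
\end{align*}
In the last line we used $\alpha+\beta-1\leq\alpha\beta$ for
$\alpha,\beta\in[0,1]$.
\end{proof}

It remains to treat the vectors $x$ of small weight.

\begin{lem}\label{lem:plane}
There are absolute constants $c_1>0$ and $c_2\geq5$ such that the following
hold for large $q$. Fix $x$, and put $U=\sum_a\|x_aG_1\|$.
\begin{itemize}
\item[{\rm(i)}] If $\|x_aG_1\|\geq0.4q$ for some $a$, then
$\Pr[\|y(x)\|\leq q^2/4]\leq e^{-c_1q}$.
\item[{\rm(ii)}] If $U\geq c_2q$, then
$\Pr[\|y(x)\|\leq q^2/4]\leq e^{-c_1U}$.
\end{itemize}
\end{lem}
\begin{proof}
We may assume that $w_a=\wt(\phi_a)\leq q/2$ for all $a$. Note that
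$h(\frac14)<0.82$ and $h(0.4)>0.97$.

(i) Condition on all parts of $\phi$ except $\phi_a$, and take a parallel
class other than $a$. On each of its lines, $y$ is a copy of $\phi_a$ plus a
fixed vector. If $\|y\|\leq q^2/4$, then on one of these lines $y$ differs
from a constant in at most $q/4$ places. The probability of this is at most
$2q\cdot2^{0.82q}/\binom q{w_a}$.

(ii) Let $r=\lfloor U/5q\rfloor$, so that $1\leq r\leq q$. By a strip we mean
a set $\{\xi_0,\dots,\xi_0+r-1\}\times\F_q$. If $\|y\|\leq q^2/4$, then on one
of the $q$ strips $y$ differs from a constant in at most $rq/4$ places. This
leaves at most $2q\cdot2^{0.82rq}$ choices for the strip and the restriction
of $y$ to it. We fix one choice and bound its probability.

Identify the functions on a vertical line, modulo constants, with
\[
R=\F_2[X]/(1+X+\dots+X^{q-1}).
\]
Restriction to the strip then sends a vertical line to $0\in R^r$, and the
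line $\{(\xi,a\xi+j)\mid\xi\in\F_q\}$ to $(X^{a\xi+j})_\xi$. For a set $S$ of
lines, let $\rk S$ be the dimension over $\F_2$ of the span of their images.
Since $q$ is an odd prime, $X^a-X^{a'}$ is a unit of $R$ for $a\neq a'$. By
the Vandermonde determinant, the lines of any $r$ nonvertical classes span
$R^r$, which has dimension $r(q-1)$.

For each nonvertical class $a$, replace $\phi_a$ by a vector whose entries are
independently $1$ with probability $w_a/q$. Such a vector has weight $w_a$
with probability at least $(w_a+1)^{-2}$, by \cite[Chap.~10, Lemma 7]{MS}. So
the original probability is at most $\prod_a(w_a+1)^2\leq(1+U/q)^{2q}$ times
the new one. The new $\phi$ is a uniformly random subset of a set $S$ which
contains each line of class $a$ with probability $2w_a/q$. Hence its image
takes any given value in $R^r$ with probability at most $\E\,2^{-\rk S}$.
Apply Lemma~\ref{lem:sam} to $F(T)=-\rk(T^c)$, and note that
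$1-\log_2(2-2w_a/q)\geq w_a/q$. We obtain
\[
\E\,2^{-\rk S}\leq2^{-g(1)},
\]
where $g(\tau)$ is the expected rank of a set containing each line of the
nonvertical class $a$ with probability $\tau w_a/q$.

We bound $g$ by a standard argument for submodular functions
(cf.\ \cite{CCPV}). Let $n_a$ be the expected number of lines of class $a$
whose images are not spanned by this set. Then
$g'(\tau)\geq\sum_an_aw_a/q$. Any $r$ of the $n_a$ have sum at least
$r(q-1)-g(\tau)$, so at most $r-1$ of them are less than
$(r(q-1)-g(\tau))/r$. After these classes and the vertical class are
discarded, the numbers $w_a/q$ still have sum at least $U/q-r/2\geq4r$. Hence
$g'\geq4(r(q-1)-g)$, and $g(1)\geq(1-e^{-4})r(q-1)\geq0.97rq$. Altogether,
\[
\Pr[\|y\|\leq q^2/4]\leq2q\,(1+U/q)^{2q}\,2^{-0.15rq}.
\]
Since $rq\geq U/10$, the result follows if $c_2$ is large enough.
\end{proof}

\begin{lem}\label{lem:small}
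There is $\omega_0\in(0,\frac12)$ such that
\[
\sum_{1\leq w\leq\omega_0b}E(w,0.24)^2\binom bw^{-1}=o(1).
\]
\end{lem}
\begin{proof}
For large $q$ we have $0.24b\leq q^2/4$. Call $z\in\F_2^q$ light if
$1\leq\wt(z)\leq\sqrt q/10$. Let $S$ be the support of a light vector $z$, and
let $\chi$ be the quadratic character of $\F_q$. For $k\notin S$ we have
$(-1)^{(zG_1)_k}=(-1)^{|S|}\prod_{j\in S}\chi(k-j)$. Weil's bound
\cite[Theorem 5.41]{LN} gives
\[
\Bigl|\sum_{k\in\F_q}\prod_{j\in S}\chi(k-j)\Bigr|\leq(|S|-1)\sqrt q.
\]
So $|q-2\wt(zG_1)|\leq q/10$, and in particular $\|zG_1\|\geq0.4q$.

Put $L=\ln\binom bw\geq w\ln(b/w)$. Suppose first that $L\leq c_1q$, which
implies $w=O(q/\ln q)$. By Lemma~\ref{lem:plane}(i), the vectors $x$ with a
light part $x_a$ contribute at most $1$ to $E(w,0.24)$. Every other $x$ is
supported on at most $k=\lfloor10w/\sqrt q\rfloor$ classes, so there are at
most $(q+1)^k\binom{kq}w\leq(20e\sqrt q)^w$ of them. Since
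$\binom bw\geq(q^2/w)^w$, the $w$-th term of the sum is at most
$2\binom bw^{-1}+2(400e^2w/q)^w$. These terms have sum $o(1)$.

Suppose next that $L>c_1q$, and put $c_3=c_2/c_1$. By
Lemma~\ref{lem:plane}(ii), the vectors $x$ with $U\geq c_3L$ contribute at
most $1$. To count the others, put $\beta=1/(8c_3)$. By Lemma~\ref{lem:sam}
and Lemma~\ref{lem:rank}(ii) with $2^{\lambda'}-1=e^{-\beta}$, there is a
constant $\theta\in(0,\frac12]$ such that, for large $q$,
\[
\sum_{z\in\F_2^q}(2\theta)^{\wt(z)}e^{-\beta\|zG_1\|}\leq4.
\]
Separating the zero vector, the light vectors and the rest, we find
\[
Z=\sum_{z\in\F_2^q}\theta^{\wt(z)}e^{-\beta\|zG_1\|}
\leq1+q^{\sqrt q}e^{-0.4\beta q}+4\cdot2^{-\sqrt q/10}\leq1+\frac1{q+1}.
\]
Take $\omega_0=\theta^8$, so that $\theta^{-w}\leq e^{L/8}$. The number of $x$
of weight $w$ with $U<c_3L$ is at most
$\theta^{-w}e^{\beta c_3L}Z^{q+1}\leq3e^{L/4}$. Hence the $w$-th term is at
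most $16e^{-L/2}\leq16e^{-c_1q/2}$, and these terms also have sum $o(1)$.
\end{proof}

\begin{thm}\label{thm:bin}
Let $\delta<\delta_2$. For every sufficiently large prime $q\equiv3\pmod8$,
there is a normalized Hadamard matrix of order $n=2q(q+1)$ whose binary code
is a doubly even self-dual code of minimum weight greater than $\delta n$.
\end{thm}
\begin{proof}
Let $M'$ be an independent copy of $M$, with associated map $y'$, and let
$\Pi$ be an independent, uniformly random permutation matrix. Let $H$ be
obtained from
\[
\begin{bmatrix}M&\Pi M'\\M&-\Pi M'\end{bmatrix}
\]
by negating the columns whose first entry is $-1$. Then $H$ is a normalized
Hadamard matrix of order $n=2b\equiv8\pmod{16}$, so its binary code is doubly
even and self-dual.

Put $B=\frac12(M+J)$ and $B'=\frac12(M'+J)$. Modulo $2$, normalization adds
the first binary row and $\allone$ to every binary row. So every codeword has
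the form
\[
(xB+\alpha\allone,\;x\Pi B'+\alpha'\allone)
\qquad(x\in\F_2^b,\ \alpha,\alpha'\in\F_2).
\]
Two columns of $B$ differ in $b/2$ places, which is an even number. Hence
$\allone B$ is a constant vector modulo $2$, and so is $\allone B'$. We may
therefore assume $\wt(x)\leq b/2$. If $x=0$, the codeword is zero or has
weight at least $n/2$. In general its weight is at least
$\|y(x)\|+\|y'(x\Pi)\|$.

Call $x$ bad if $1\leq\wt(x)\leq b/2$ and this sum is at most $2\delta b$. For
fixed $x$, the vector $x\Pi$ is uniform among the vectors of the same weight.
So the expected number of $x$ of weight $w$ with $\|y(x)\|\leq vb$ and
$\|y'(x\Pi)\|\leq v'b$ is
\begin{equation}\label{eq:first}
E(w,v)E(w,v')\binom bw^{-1}.
\end{equation}
Since $2\delta<0.24$, Lemma~\ref{lem:small} shows that the expected number of
bad $x$ of weight at most $\omega_0b$ is $o(1)$. If $w>\omega_0b$ and
$v+v'\leq2\delta$, then $h(v)+h(v')\leq2h(\delta)<1$. By Lemma~\ref{lem:prod},
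(\ref{eq:first}) is then at most
\[
2^{b(h(w/b)(h(v)+h(v')-1)+o(1))}\leq2^{-b(h(\omega_0)(1-2h(\delta))-o(1))}.
\]
There are $O(b^3)$ triples of integers $(w,vb,v'b)$ to consider. Thus, with
probability $1-o(1)$, no $x$ is bad.
\end{proof}

\begin{rem}
The correspondence between the binary code of $H$ and the ternary code of
$H^T$ studied in \cite{MT} does not extend to weights linear in $n$. Take
$q\equiv11\pmod{72}$ in Theorem~\ref{thm:bin}, so that both codes are
self-dual. Add the columns of $M$ indexed by the points of a line of class
$a$, and subtract those indexed by a parallel line. The result vanishes
outside the rows $(a,j)$, and on these rows it is $q$ times the difference of
two columns of $Q$. So the ternary code of $H^T$ has a word of weight
$q+1<\sqrt n$, although the binary code of $H$ attains the Gilbert--Varshamov
bound. We do not know whether both codes can attain the bound at once, or
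whether Theorem~\ref{thm:odd} holds with every $\delta<\delta_p$ when $m$ is a
prime $p\geq5$.
\end{rem}

\end{document}
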